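# The exact isometric path complexity of graphs with no fat fan, and bounds for ladders and holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty and Foucaud proved that graphs with no $K$-fat minor of the fan $U_t$ have strong isometric path complexity at most $(12K+5)t-1$. We show that the true maximum is exactly $4K(t-1)$ for all $K,t\ge2$. We also strengthen their theorem structurally: large complexity forces a fat ladder, or a fat fan whose hub lies in a ball of radius $14K$. This proves their conjecture on graphs of bounded degree. Finally, we answer their question on graphs with at most $\ell$ hole lengths, for which the maximum complexity is $\Theta(\ell)$.

## 1. Introduction

Graphs are finite, simple and connected, and $d$ denotes distance. A *geodesic* is a shortest path. A *hole* is an induced cycle of length at least four. The *strong isometric path complexity* $\operatorname{sipco}(G)$, introduced in [1], is the least $k$ such that, for every vertex $r$, the vertices of every geodesic can be covered by $k$ geodesics with end $r$.

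A *$K$-fat model* of $H$ in $G$ (see [3, 6]) consists of a connected *branch set* for each vertex of $H$ and a *branch path* for each edge. Each branch path meets the branch sets of its two ends, and every other pair of members is at distance at least $K$. If such a model exists, $H$ is a *$K$-fat minor* of $G$.

The *fan* $U_t$ is a $t$-vertex path (the *rim*) together with a vertex (the *hub*) joined to it by $t$ *spokes*. The *ladder* $L_t$ is the $2\times t$ grid. It has two *rails* and $t$ *rungs*.

### Previous results

The main theorem of Chakraborty and Foucaud [3] states that graphs with no $K$-fat $U_t$ minor satisfy $\operatorname{sipco}(G)\le(12K+5)t-1$, for $K\ge5$ and $t\ge2$. It yields the bound $(48K+5)t-1$ for graphs with no $K$-fat $K_{2,t}$ minor, which Chakraborty and Vaxès [4] recently used to construct additive quasi-isometries. I know of no improvement of either bound.

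In [3, Section 5] it is conjectured that the complexity is bounded for graphs of bounded degree with no $K$-fat $L_t$ minor. Without the degree bound this is false. The same section asks whether the complexity is bounded in terms of the number of hole lengths; the case of one length is settled in [3]. Chudnovsky and Maier [5] bound the treewidth of graphs with few hole lengths and no large clique or induced biclique. This does not answer the question, because graphs of treewidth two have unbounded complexity [1].

### New results

**Theorem 1.** *Let $K\ge1$ and $t\ge2$. Every graph $G$ with no $K$-fat $U_t$ minor satisfies*
$$\operatorname{sipco}(G)\le4K(t-1).$$
*For all $K,t\ge2$, some such graph attains equality.*

The same method improves the bound for $K_{2,t}$ to $(7K+1)(t-1)$ (Proposition 7).

**Theorem 2.** *Let $K\ge1$ and $s,t\ge2$. If $\operatorname{sipco}(G)>28K(4st^2)^{20t}$, then $G$ has a $K$-fat $L_t$ minor, or a $K$-fat model of $U_s$ whose hub lies in a ball of radius $14K$.*

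Merging one rail of a fat $L_t$ gives a fat $U_t$. So Theorem 2 gives boundedness under a weaker hypothesis than the theorem of [3]. It also proves the conjecture.

**Theorem 3.** *For $\Delta\ge3$, $K\ge 1$ and $t\ge2$, let $g$ be the supremum of $\operatorname{sipco}(G)$ over graphs of maximum degree at most $\Delta$ with no $K$-fat $L_t$ minor. Then*
$$(\Delta-1)^{K\lfloor(t-9)/4\rfloor-1}\ \le\ g\ \le\ 28K\,(4t^2\Delta^{15K})^{20t}.$$

Thus $\log g=\Theta(Kt\log\Delta)$ when $17\le t\le\Delta^K$. For larger $t$, I do not know whether the factor $t^{O(t)}$ is needed.

**Theorem 4.** *If the holes of $G$ have at most $\ell$ distinct lengths, then $\operatorname{sipco}(G)\le80\ell+40$. For each $\ell\ge1$, some such graph has $\operatorname{sipco}(G)\ge\ell+1$.*

We use the antichain description of the parameter from [1, 2]. As in [3], our models are built from one geodesic and shortest paths from it to the root. The main new tool is a pair of integer coordinates that certifies the required distances.

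## 2. Coordinates

Suppose $\operatorname{sipco}(G)>N\ge1$, as witnessed by a root $r$ and a geodesic $P$. Call $h(v)=d(r,v)$ the *height* of $v$. Write $u\preceq v$ if $d(u,v)=h(v)-h(u)$. This is a partial order, and its chains are the subsets of geodesics with end $r$. By Dilworth's theorem, $P$ contains an antichain $c_0,\dots,c_N$, listed in order along $P$.

Shorten $P$ so that its ends are $c_0$ and $c_N$. Let $P[k,l]$ be the subpath from $c_{\max(k,0)}$ to $c_{\min(l,N)}$. A *pillar at $k$* is a geodesic from $c_k$ down to $r$.

Put $x(v)=d(c_0,v)$, $\alpha=x-h$ and $\beta=x+h$. Both $\alpha$ and $\beta$ are non-decreasing along $P$. They are strictly increasing on $c_0,\dots,c_N$, because incomparability gives
$$|h(c_{k+1})-h(c_k)|<x(c_{k+1})-x(c_k).$$
Define
$$A(v)=\#\{1\le k\le N:\alpha(c_k)\le\alpha(v)\},\qquad B(v)=\#\{1\le k\le N:\beta(c_k)\le\beta(v)\}.$$
Then $A$ and $B$ are non-decreasing, 1-Lipschitz functions of the integers $\alpha$ and $\beta$ respectively, and $A(c_k)=B(c_k)=k$. Finally, put
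$$w=A-B,\qquad\sigma=A+B.$$
One can think of $w$ as depth below $P$ and of $\sigma$ as position along $P$.

**Lemma 5.**

(a) *Each of $A,B,w,\sigma$ changes by at most $2$ along an edge.*

(b) *On $P[k,l]$ we have $2k\le\sigma\le2l$. On $P$ we have $|w|\le1$.*

(c) *On a pillar at $k$ we have $k\le A\le k+w$, $\ k-w\le B\le k$ and $|\sigma-2k|\le w$. Along the pillar, $w$ is non-decreasing and runs from $0$ to $N$.*

(d) *If $Q,Q'$ are pillars at $k,l$, then $w(v)\ge|k-l|-2d(v,Q)-2d(v,Q')$ for every vertex $v$.*

*Proof.* (a) If $x$ and $h$ change by $\xi$ and $\eta$ along an edge, the absolute changes of $\alpha$ and $\beta$ sum to $2\max(|\xi|,|\eta|)\le2$. So those of $A$ and $B$ sum to at most $2$.

(b) Between $c_k$ and $c_{k+1}$, both $A$ and $B$ lie in $\{k,k+1\}$.

(c) When $h$ drops by one along an edge, $\alpha$ does not decrease and $\beta$ does not increase. So along the pillar $w$ is non-decreasing and $A\ge k\ge B$, which gives the inequalities. The root lies on pillars at $N$ and at $0$, so $A(r)=N$ and $B(r)=0$.

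(d) Say $k\le l$. By (a) and (c), $A(v)\ge l-2d(v,Q')$ and $B(v)\le k+2d(v,Q)$. ∎

For a pillar $Q$ and $0\le p\le N$, let $Q(p)$ be its first vertex with $w\ge p$. Let $Q\langle p,q\rangle$ be the subpath from $Q(p)$ to $Q(q)$. On it, $p\le w\le q+1$. Let $Q\langle p,\infty\rangle$ be the subpath from $Q(p)$ to $r$.

Call two sets *far* if their distance is at least $K$.

**Lemma 6.**

(a) *Two vertices are far if one of $A,B,w,\sigma$ differs on them by at least $2K-1$. In particular, every vertex with $w\ge2K$ is far from $P$.*

(b) *If $Q,Q'$ are pillars at $k,l$ with $|k-l|\ge4K$, then $Q\langle0,2K\rangle$ is far from $Q'$.*

*Proof.* Part (a) follows from Lemma 5(a),(b), since distances are integers. For (b), on $Q\langle0,2K\rangle$ we have $A\le k+2K+1$ and $B\ge k-2K-1$. On $Q'$ we have $A\ge k+4K$ if $l>k$, and $B\le k-4K$ if $l<k$. Now apply (a). ∎

## 3. The upper bound in Theorem 1

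Suppose $\operatorname{sipco}(G)>N=4K(t-1)$. For $0\le i<t$, put $n_i=4Ki$ and choose a pillar $Q_i$ at $n_i$. We build a model of $U_t$ whose spokes alternate between two depths.

| | $i$ even | $i$ odd |
|---|---|---|
| branch set $X_i$ | $P[n_i-2K,n_i+2K]$ | $P[n_i-K,n_i+K]\cup Q_i\langle0,2K\rangle$ |
| rim path $R_i$ ($i\le t-2$) | $P[n_i+2K,n_i+3K]$ | $P[n_i+K,n_i+2K]$ |
| spoke $S_i$ | $Q_i\langle0,2K\rangle$ | $Q_i\langle2K,4K\rangle$ |
| $T_i$ | $Q_i\langle2K,\infty\rangle$ | $Q_i\langle4K,\infty\rangle$ |

The hub is $T=\bigcup_iT_i$, which is connected through $r$. The path $R_i$ joins $X_i$ to $X_{i+1}$, and $S_i$ joins $X_i$ to $T$. We check with Lemma 6 that all other pairs are far.

1. *The rim.* The values of $\sigma$ on $X_0,R_0,X_1,R_1,\dots$ lie in
$$[-4K,4K],\quad[4K,6K],\quad[6K-1,10K+1],\quad[10K,12K],\ \dots$$
This pattern repeats with period $16K$. Non-consecutive intervals are at least $2K-1$ apart.

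2. *Even spokes and the rim.* For even $i$, we have $|\sigma-2n_i|\le2K+1$ on $S_i$. On every $R_j$, and on every $X_j$ with $j\ne i$, we have $|\sigma-2n_i|\ge4K$.

3. *Odd spokes or the hub, and the rim.* The odd spokes and $T$ have $w\ge2K$, so they are far from $P$. The remaining parts of the rim are the paths $Q_j\langle0,2K\rangle$ with $j$ odd. Such a path is far from $S_i$ and $T_i$ for $i\ne j$, by Lemma 6(b). It is far from $T_j$ because it has $w\le2K+1$, while $T_j$ has $w\ge4K$.

4. *Two spokes.* If one has even index, use Lemma 6(b). If both have odd index, their values of $\sigma$ differ by at least $16K-2(4K+1)\ge2K-1$.

So $G$ has a $K$-fat $U_t$ minor. ∎

**Proposition 7.** *If $t\ge2$ and $G$ has no $K$-fat $K_{2,t}$ minor, then $\operatorname{sipco}(G)\le(7K+1)(t-1)$.*

*Proof.* Otherwise take pillars $Q_i$ at $(7K+1)i$ for $0\le i<t$. Use $P$ and $\bigcup_iQ_i\langle6K,\infty\rangle$ as the branch sets on one side, and the paths $Q_i\langle2K,4K\rangle$ on the other. The branch paths are $Q_i\langle0,2K\rangle$ and $Q_i\langle4K,6K\rangle$. On distinct paths $Q_i\langle0,6K\rangle$, the values of $\sigma$ differ by at least $2(7K+1)-2(6K+1)=2K$. On every other non-incident pair, the values of $w$ differ by at least $2K-1$. So the model is $K$-fat. ∎

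## 4. The lower bound in Theorem 1

Let $K,t\ge2$. Let $\Gamma$ be the graph with vertex set
$$\{(a,b)\in\mathbb Z^2:0\le b\le\min(a,4K-a)\}\setminus\{(2K+1,0),\,(2K,K)\},$$
in which two points are adjacent when their $\ell_\infty$-distance is $1$. It has $4K$ *base vertices* $(a,0)$ and an *apex* $(2K,2K)$.

Every base vertex is at distance exactly $2K$ from the apex. Indeed, go vertically to the side of the triangle and then along that side; from $(2K,0)$, first step to $(2K-1,1)$.

Take copies $\Gamma_1,\dots,\Gamma_{t-1}$ of $\Gamma$. Join $(4K,0)\in\Gamma_i$ to $(0,0)\in\Gamma_{i+1}$ by an edge. Join the apexes to a new vertex $r$ by internally disjoint paths of length $5Kt$. Call the resulting graph $G$.

Consider the path that visits all base vertices in order, using $(2K+1,1)$ in each copy. It has one vertex in each column and is shorter than $5Kt$, so it is a geodesic. Its $4K(t-1)$ base vertices are equidistant from $r$. Hence $\operatorname{sipco}(G)\ge4K(t-1)$.

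Suppose, for a contradiction, that $G$ has a $K$-fat model of $U_t$.

**Reduction to one copy.** Shorten the branch paths so that they meet branch sets only at their ends, and replace each branch set by a spanning tree. The union $F$ of the model then has a cycle space of dimension $t-1$ over $\mathbb F_2$, as $U_t$ does.

Contracting each $\Gamma_i$ in $G$ to a vertex leaves a cycle space of dimension $t-2$. Forgetting the edges inside the copies is a linear map from the first space to the second, so it has a nonzero kernel. Therefore some cycle $C$ of $F$ lies inside one copy, which we identify with $\Gamma$.

The branch paths used by $C$ correspond to a nonempty subgraph of $U_t$ with all degrees even. So there are at least three of them. Call their ends *junctions*; there are at least six. A junction $j$ lies in one branch set $X(j)$ and one branch path $E(j)$, and this pair determines $j$. Following $C$ from $j$, we reach another junction inside $X(j)$ in one direction, and inside $E(j)$ in the other.

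**Two counting rules.** Call a set *small* if all distances between its vertices are less than $K$.

(i) *A small set that meets both $X(j)$ and $E(j)$ contains no junction other than $j$.* Otherwise it would meet two branch sets or two branch paths. In particular, a small set contains at most one junction.

(ii) *Let $W\subseteq V(\Gamma)$ contain at most one junction, and let $W'$ be a small set containing all neighbours of $W$ in $\Gamma-W$. Then $W\cup W'$ contains at most one junction.* If $W$ contains none, this follows from (i). If $W$ contains $j$, then both arcs of $C$ from $j$ to the next junctions leave $W$. So $W'$ meets $X(j)$ and $E(j)$, and (i) applies.

**Counting the junctions.** If a box has at most $K$ columns and at most $K$ rows, and avoids the two deleted points, then its intersection with $\Gamma$ is small. To join two of its points, start at the one with larger $b$. At each step, move by one every coordinate that has not reached its target. This walk stays in the box and in the triangle, and has at most $K-1$ steps.

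The following boxes, intersected with $V(\Gamma)$, are therefore small, and they cover $\Gamma$:
$$
\begin{aligned}
V_1&=[0,K-2]\times[0,K-1],&V_2&=[K-1,2K-2]\times[0,K-1],\\
V_3&=[3K+2,4K]\times[0,K-1],&V_4&=[2K+2,3K+1]\times[0,K-1],\\
V_5&=[2K+1,3K]\times[1,K],&V_6&=[2K-1,2K]\times[0,K-1],\\
V_7&=[K,2K-1]\times[K,2K-1],&V_8&=[2K,3K-1]\times[K+1,2K].
\end{aligned}
$$
In $\Gamma$, the outside neighbours of $V_1$ lie in $V_2$, those of $V_3$ lie in $V_4$, and those of $V_3\cup V_4$ lie in $V_5$. By (i) and (ii), each of the five sets
$$V_1\cup V_2,\qquad V_3\cup V_4\cup V_5,\qquad V_6,\qquad V_7,\qquad V_8$$
contains at most one junction. This contradicts the existence of six junctions, and Theorem 1 is proved. ∎

## 5. Ladders

### Proof of Theorem 2

Put $D=28K$, $M=st^2$ and $n=(4M)^{20t}$. Apply Section 2 with $N=Dn$, and choose a pillar $Q_i$ at $Di$ for $0\le i\le n$. For $i\ne j$, define
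$$m(i,j)=\max\{\min(h(y),h(y')):y\in Q_i,\ y'\in Q_j,\ d(y,y')\le6K\}.$$
This is defined because both pillars contain $r$. Write $z_+=\max(z,0)$. For $y\in Q_i$, $y'\in Q_j$ and any integer $\mu>m(i,j)$, we claim that
$$d(y,y')+(\mu-h(y))_++(\mu-h(y'))_+>6K.\tag{1}$$
Suppose not. Then Lemma 5(d) gives $w(y),w(y')\ge16K$, so both vertices are at least $8K$ steps below the tops of their pillars. Move them up by $(\mu-h(y))_+$ and $(\mu-h(y'))_+$ steps. The resulting pair shows $m(i,j)\ge\mu$, a contradiction.

A *comb* consists of distinct indices $v$ (the *spine*) and $i_1,\dots,i_k$ (the *teeth*) such that the numbers $m_a=m(v,i_a)$ are non-increasing and
$$m(i_a,i_b)<m_a+K\qquad\text{for all }a<b.$$
Deleting teeth from a comb leaves a comb.

**Lemma 8.**

(a) *A comb with $s$ teeth and $m_1-m_s<10K$ yields a $K$-fat $U_s$ whose hub lies in a ball of radius $14K$.*

(b) *A comb with $t$ teeth, with $i_1,\dots,i_t$ monotone and $m_a-m_{a+1}\ge10K$ for all $a<t$, yields a $K$-fat $L_t$.*

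*Proof.* Choose $z_a\in Q_{i_a}$ and $z'_a\in Q_v$ attaining $m_a$. Join them by a geodesic $J_a$, of length at most $6K$. Heights on $J_a$ lie in $[m_a-3K,m_a+6K]$, and $w\ge16K$ on $J_a$ by Lemma 5(d).

Let $Y$ be the part of $Q_v$ of height at most $m_1+6K$. Each of its vertices is below $z'_1$ or at most $6K$ steps above it, so $w\ge4K$ on $Y$. Put
$$X_a=P[Di_a-K,Di_a+K]\cup Q_{i_a}\langle0,2K\rangle.$$
Let $S_a$ be the subpath of $Q_{i_a}$ from $Q_{i_a}(2K)$ to $z_a$. For teeth $i<i'$ with no tooth numerically between them, call $P[Di+K,Di'-K]$ a *rim path*.

Lemma 6 gives the following.

- Non-incident pairs among the $X_a$ and the rim paths are far, by comparing $\sigma$.
- Each $S_a$ is far from $P$ and from every $X_b$ with $b\ne a$.
- $Y$ and all $J_a$ are far from all $X_b$ and all rim paths, by comparing $w$.

Now let $a<b$, $y\in S_a$, $y'\in S_b$ and $\delta=d(y,y')$. Then $h(y)\ge m_a$ and $h(y')\ge m_a-\delta$. Applying (1) with $\mu=m_a+K$ gives $2\delta+2K>6K$. Thus
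$$d(S_a,S_b)>2K.\tag{2}$$

(a) As hub, take all the $J_a$ together with the minimal subpath of $Y$ containing all the $z'_a$. That subpath has length less than $16K$, so the hub lies in a ball of radius $8K+6K$. With the sets $X_a$, the rim paths and the spokes $S_a$, this is the required model.

(b) By monotonicity, $X_1,\dots,X_t$ and the rim paths form one rail. The rungs are the $S_a$. The other rail has branch sets and branch paths
$$Z_a=J_a\cup\{y\in Q_v:m_a-3K\le h(y)\le m_a+6K\},$$
$$E_a=\{y\in Q_v:m_{a+1}+6K\le h(y)\le m_a-3K\}.$$
Non-incident members of this rail differ in height by at least $K$, so they are far. It remains to show that each $S_b$ is far from $Q_v$, and from $J_a$ for $a\ne b$.

If a vertex of $S_b$ is at distance $\delta$ from a vertex of $Q_v$, then (1) with $\mu=m_b+1$ gives $2\delta+2>6K$. So $\delta\ge K$.

If $b<a$, then $S_b$ has heights at least $m_a+10K$, so it is far from $J_a$. Let $b>a$, and suppose $d(y,y')<K$ with $y\in J_a$ and $y'\in S_b$. Both $y'$ and $z'_a$ have height greater than $m_a-4K>m_b$. The definition of $m_b$ then gives $d(y',z'_a)>6K$. Hence $d(y,z'_a)>5K$, so $d(y,z_a)<K$, and so $d(y',z_a)<2K$. This contradicts (2). ∎

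Assume from now on that neither outcome of Theorem 2 holds.

*Every comb has at most $M$ teeth.* By Lemma 8(a), $m_a-m_{a+s-1}\ge10K$ whenever both terms exist. If there were more than $M$ teeth, consider those numbered $1+(s-1)p$ for $0\le p\le(t-1)^2$. By the Erdős–Szekeres theorem, $t$ of them form a monotone sequence. This contradicts Lemma 8(b).

**Lemma 9.** *Let $u$ be an index and $C$ a set of at least $2M$ other indices. There are $u'\in C$ and $C'\subseteq C\setminus\{u'\}$ such that $|C'|\ge|C|/(4M)$, all of $C'$ lies on one side of $u'$, and*
$$m(u,j)\le m(u,u')\le m(u',j)-K\qquad\text{for all }j\in C'.$$

*Proof.* Repeatedly choose a remaining $i\in C$ that maximises $m(u,i)$. Remove it, together with every remaining $j$ such that $m(i,j)\ge m(u,i)+K$. The chosen indices form a comb with spine $u$, so there are at most $M$ rounds.

Some round therefore removes at least $|C|/M$ indices. Let $u'$ be the index chosen in that round. At least $(|C|/M-1)/2\ge|C|/(4M)$ of the others removed in that round lie on one side of $u'$. Let $C'$ consist of these. ∎

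We iterate, in the manner of the Erdős–Rado proof of Ramsey's theorem. Put $\tau=20t$, $u_0=0$ and $C_0=\{1,\dots,n\}$. For $0\le a<\tau$, obtain $(u_{a+1},C_{a+1})$ from $(u_a,C_a)$ by Lemma 9, and put $\gamma_a=m(u_a,u_{a+1})$. This is possible because $|C_a|\ge(4M)^{\tau-a}$. Choose $v\in C_\tau$.

For $1\le a<\tau$ and $j\in C_{a+1}\cup\{u_{a+1}\}$, we have
$$\gamma_{a-1}+K\le m(u_a,j)\le\gamma_a.$$
So for $1\le a<b<\tau$,
$$\max\{m(u_a,v),\,m(u_a,u_b)\}\le\gamma_a\le m(u_b,v)-K.$$
Thus $u_{\tau-1},\dots,u_1$ are the teeth of a comb with spine $v$, and the successive values $m(v,u_a)$ differ by at least $K$.

For at least $10t$ of these $20t-1$ teeth, $C_a$ lies on the same side of $u_a$. These teeth form a monotone sequence, since $u_b\in C_a$ for $b>a$. Keeping every tenth one gives a comb as in Lemma 8(b). This contradiction proves Theorem 2. ∎

### Proof of Theorem 3

*Upper bound.* Apply Theorem 2 with $s=\Delta^{15K}$. A ball of radius $14K$ has fewer than $s$ vertices, so it cannot meet $s$ disjoint spokes.

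*Lower bound.* Put $q=\lfloor(t-9)/4\rfloor$. We may assume $Kq\ge2$. Let $T$ be the complete $(\Delta-1)$-ary tree of depth $Kq-1$, which has $n=(\Delta-1)^{Kq-1}$ leaves. Attach a path of length $n$, called a *leg*, to each leaf, obtaining a tree $\hat T$. Join the leaves of $\hat T$ in planar order into a path $P$.

The resulting graph $G$ has maximum degree at most $\Delta$. The path $P$ is a geodesic whose $n$ vertices are equidistant from the root. So $\operatorname{sipco}(G)\ge n$.

Suppose $G$ has a $K$-fat $L_t$. Let $W_a$ be the union of the $a$th rung and its two branch sets. These subgraphs are connected and pairwise far. The rails contain disjoint paths $\Pi,\Pi'$ from $W_1$ to $W_t$, each meeting every $W_a$. For $1<a<t$, at least four edges leave $V(W_a)$, so $W_a$ is not contained in the interior of a leg.

Let $Y$ be a union of four root-to-leaf paths of $\hat T$ containing the ends of $\Pi$ and $\Pi'$. Each of the four consists of a path on $Kq$ vertices in $T$, the interior of a leg, and one vertex of $P$. Hence each meets at most $q+1$ of $W_2,\dots,W_{t-1}$.

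List the components $D_1,D_2,\dots$ of $\hat T-Y$ in order along $P$. At most three edges of $G$ leave $D_i$: one edge of $\hat T$ and at most two of $P$. If $\Pi$ or $\Pi'$ meets $D_i$, it uses two of these edges. So at most one of the two paths meets $D_i$, and that path meets $D_i\cap P$. Label $D_i$ by this path, if there is one.

The graph $G$ can be drawn in a half-plane with $P$ on the boundary. Disjoint paths cannot join interleaved pairs of boundary points, so the sequence of labels changes at most twice. In $G-Y$, the only edges between distinct components are single edges between consecutive ones. Therefore at most two edges separate the two labels in $G-Y$, and at most two of the $W_a$ avoid $Y$.

It follows that $t-2\le4(q+1)+2$, which contradicts $4q\le t-9$. ∎

## 6. Holes: proof of Theorem 4

For the lower bound, join each vertex of an $(\ell+1)$-vertex path to a new root by a path of length $\ell+1$. The cycles have $\ell$ distinct lengths. The original path is a geodesic whose vertices are equidistant from the root.

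For the upper bound, suppose $\operatorname{sipco}(G)>N=20(4\ell+2)$. Use Section 2, and choose a pillar $Q_i$ at $20i$ for $0\le i\le4\ell+2$.

**Closing paths into holes.** Call a vertex *free* if its distance from $P$ is at least two. Every vertex with $w\ge4$ is free. Let $y_i$ be the last non-free vertex of $Q_i$. Its successor is free, so $y_i\notin P$. Since $w(y_i)\le3$, Lemma 5(c) shows that $A(y_i)$ and $B(y_i)$ increase by at least $17$ when $i$ increases. Hence
$$\alpha(y_j)-\alpha(y_i)\ge17\quad\text{and}\quad\beta(y_j)-\beta(y_i)\ge17\qquad(i<j).\tag{3}$$
In particular, $x(y_j)-x(y_i)\ge17$.

Let $i<j$, and let $Z$ be an induced $y_i$–$y_j$ path of length $|Z|$ with free interior. Close it with the subpath of $P$ from the last neighbour of $y_i$ to the first neighbour of $y_j$. The result is a hole of length
$$|Z|+|x(y_j)-x(y_i)|+\varepsilon,\qquad0\le\varepsilon\le4.\tag{4}$$

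**A common turning height.** For $i\ne j$, let $\mu(i,j)$ be the maximum of $\min(h(y),h(y'))$ over $y\in Q_i$ and $y'\in Q_j$ with $d(y,y')\le2$. By Lemma 5(d), every vertex on a path of length at most two between distinct pillars has $w\ge16$.

Choose $k\ne l$ minimising $\mu=\mu(k,l)$. Every $Q_i$ then has a vertex $q_i$ of height $\mu$, and $w(q_i)\ge16$. Let $Q_i^*$ be the subpath from $y_i$ down to $q_i$. We have $d(q_k,q_l)\le4$. Let $J$ be a geodesic between $q_k$ and $q_l$. Its vertices have height at most $\mu+2$, and they are free by Lemma 5(d).

Fix $j\notin\{k,l\}$. Since $\mu(j,k)\ge\mu$, some walk starts at $y_j$, descends $Q_j$, and reaches $Q_k^*$ in at most two further steps. Let $z$ be its first vertex at distance at most one from $Q_k^*\cup Q_l^*$. As $w(y_j)\le3$, we have $z\ne y_j$, so this distance is exactly one. Write $\{k,l\}=\{e,f\}$ so that $z$ has a neighbour $z'\in Q_e^*$. Then $d(z',Q_j)\le2$, so $w(z')\ge16$.

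Form a walk $W$ as follows: take the above walk to $z$, step to $z'$, descend to $q_e$, traverse $J$, and ascend $Q_f^*$ to $y_f$. All its vertices except $y_j$ and $y_f$ are free. Before $q_e$, all but at most two steps lower the height. So $W$ has length at most $h(y_j)+h(y_f)-2\mu+8$.

Let $Z$ be a shortest $y_j$–$y_f$ path in the subgraph induced by $V(W)$. We claim that $Z$ has a vertex of height at most $\mu+2$.

Suppose not. Then $Z$ avoids $J$. Let $b$ be its first vertex on $Q_f^*$. The predecessor of $b$ is not on $Q_e^*$, since $\mu(k,l)=\mu$. By the choice of $z$, the predecessor is therefore $z$. But then $d(z',b)\le2$, and both $z'$ and $b$ have height greater than $\mu$. This again contradicts $\mu(k,l)=\mu$.

The claim gives $|Z|\ge h(y_j)+h(y_f)-2\mu-4$. By (4), $G$ has a hole with length in $[\lambda_j-4,\lambda_j+12]$, where
$$\lambda_j=\begin{cases}\beta(y_f)-\alpha(y_j)-2\mu&\text{if }j<f,\\ \beta(y_j)-\alpha(y_f)-2\mu&\text{if }j>f.\end{cases}$$

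There are $4\ell+1$ choices of $j$. At least $\ell+1$ of them have the same $f$ and lie on the same side of it. By (3), their values $\lambda_j$ differ pairwise by at least $17$, so their intervals are disjoint. Thus $G$ has holes of $\ell+1$ distinct lengths, a contradiction. ∎
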